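\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,titlesec}
\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Thm}[subsection]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Exa}[subsection]{Example}
\newtheorem{Par}[subsection]{}
\newcommand{\T}{\mathscr{T}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Aff}{\mathrm{Aff}}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{\large\textbf{Simple commutative algebraic theories\\ and a Nullstellensatz for monads}}
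\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A commutative algebraic theory, or commutative finitary monad on sets, is a generalized commutative ring whose modules form a symmetric monoidal closed category. We determine all the fields among these rings, i.e.\ all commutative theories that are non-degenerate and have no non-degenerate proper quotient. They are the theories of sets, of pointed sets, of semilattices with or without a least element, and of vector spaces or affine spaces over a field, together with one further family, parametrized by the \emph{ideal systems} of multiplicative ideal theory. The classification rests on a form of Schur's lemma: every simple algebra of a commutative theory that is cyclic, or has no constant operation, embeds in a classical line, a tropical line, or an abelian group with an absorbing element adjoined. We deduce that every non-degenerate commutative theory has a characteristic, which is $0$, a prime, $1$, or $\infty$. If the theory is finitely presented then it has a non-trivial finite algebra, so consistency of finitely presented commutative theories is decidable. It follows also that finite rank is well defined for the free algebras of every non-degenerate commutative enriched monad.
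\end{abstract}

\section{Introduction}

Shortly after Lawvere introduced algebraic theories \cite{Law}, Linton \cite{Lin} singled out those in which every operation is a homomorphism. These are the \emph{commutative} theories. The algebras of such a theory form a symmetric monoidal closed category, examples being sets, pointed sets, modules over a commutative ring, semilattices, and convex spaces. Kock \cite{Kock} formulated the same condition for enriched monads, where it takes the shape of Fubini's theorem. Commutative theories thus enter enriched universal algebra both as a source of bases of enrichment and as objects of study. The study of commutation was indeed the stated purpose of Lucyshyn-Wright's framework of theories for a system of arities \cite{Lu1}, and it is pursued in \cite{Lu2}.

Durov \cite{Du} took commutative theories as the \emph{generalized rings} of an extended algebraic geometry. Much of commutative algebra depends on the fact that every non-zero ring maps onto a field, and the formal part of this fact carries over. By Zorn's lemma, every non-degenerate commutative theory has a \emph{simple} quotient, which Durov calls a \emph{generalized field}. Besides the usual fields, his examples include a residue field $\mathbb{F}_\infty$ at the archimedean place. To make use of such quotients one has to know what they are. The difficulty is that a commutative theory need have neither an addition nor a zero, and its algebras need not even embed into modules over a commutative rig \cite{Str,Sta}.

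Here we give a complete list of the simple commutative theories (\ref{thm:main}); in Birkhoff's language, these are the minimal entropic varieties. The list consists of the theories of vector spaces and of affine spaces over a field, four theories of sets and semilattices, and a family of \emph{flat} theories $\F_{G,r}$ that includes $\mathbb{F}_\infty$. In the last family $G$ is an abelian group and $r$ is an ideal system on $G$, in the sense that goes back to Pr\"ufer and Lorenzen \cite{Lo,HK}. Thus the axioms of multiplicative ideal theory emerge from commutativity and simplicity alone. In particular, the multiplicative monoid of \emph{any} integral domain is the monoid of scalars of a generalized field.

The main step is a structure theorem for simple algebras (\ref{thm:schur}). Under a hypothesis that holds for all cyclic algebras and all algebras without constants, we show that the operations of a simple algebra of a commutative theory have one of the three forms
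$$\textstyle\sum_i a_ix_i+c\,,\qquad \max_i\,(a_i+x_i)\,,\qquad \bigwedge_i g_ix_i\,,$$
over a field, the real numbers, and an abelian group, respectively. No order, topology, or finiteness condition is assumed.

The classification yields a Nullstellensatz (\ref{thm:null}): every non-degenerate commutative theory has a point of characteristic $0$, $p$, $1$, or $\infty$. Two commutative theories admit commuting actions on a set with more than one element exactly when they share a characteristic (\ref{thm:char}). Every consistent finite system of equations between commuting operations has a non-trivial finite model, so that consistency of such systems is decidable (\ref{thm:finite}), whereas without commutativity it is not \cite{Per}. Returning to an arbitrary closed category $\V$, we prove invariance of finite rank for commutative $\V$-monads (\ref{thm:rank}). In particular the finite arities $n\cdot I$ of \cite{BoDay} and \cite[3.7]{Lu1} are pairwise non-isomorphic unless $\V$ is a preorder. The classification itself concerns finite arities. For countable arities even the existence of simple quotients fails (\S\ref{sec:app}).

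The closest earlier result is due to Kearnes \cite{Ke}, who classified the minimal varieties of \emph{modes}. This is the case of \ref{thm:main} in which the identity is the only unary operation, and the flat theories do not arise there. Minimal varieties have also been studied under hypotheses of local finiteness \cite{KeSz} or abelianness \cite{KKS}, neither of which is available here. When an addition is given in advance, simple objects were described by Je\v zek and Kepka \cite{JK2} for semimodules and in \cite{EHJK} for commutative semirings. Simple semilattices with commuting automorphisms were described by Je\v zek \cite{Je} and Mar\'oti \cite{Ma}. The alternative between flat and real semilattices in \S\ref{sec:tight} has its origin in those two papers, and flat semilattices appear as generators of minimal varieties in \cite{DJM}. Our semilattices are not known in advance to be simple, so we argue directly. The linearization in \S\ref{sec:lin} is due to Je\v zek and Kepka \cite{JK1} for one binary operation and to Stronkowski \cite{Str} in general; we include a proof.

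\section{Background and notation}

\begin{Par}
By a \textbf{theory} $\T$ we mean a Lawvere theory, equivalently a finitary monad on sets. We write $\T(n)$ for the set of $n$-ary operations, which is also the free algebra on $n$ generators. An algebra is \textbf{non-trivial} if it has at least two elements, and $\T$ is \textbf{non-degenerate} if it has a non-trivial algebra. An algebra is \textbf{faithful} if distinct operations of $\T$ act differently on it, and \textbf{cyclic} if it is generated by one element.

For a commutative rig $R$, let $\Mat_R$ be the theory of $R$-modules, whose operations are the linear forms $\sum a_ix_i$. Let $\Aff_R$ be the subtheory of forms with $\sum a_i=1$. We use the Boolean rig $\BB=(\{0,1\},\vee,\cdot)$ and the tropical rig $\RR_{\max}=(\RR\cup\{-\infty\},\max,+)$. There are rig homomorphisms $\BB\to\RR_{\max}\to\BB$, the second of which sends every real number to $1$.
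\end{Par}

\begin{Par}\label{par:comm}
We abbreviate $f(x_1,\dots,x_n)$ to $f_{(i)}x_i$. The theory $\T$ is \textbf{commutative} if
$$f_{(i)}g_{(j)}x_{ij}=g_{(j)}f_{(i)}x_{ij}$$
for all operations $f,g$. Unary operations then act as mutually commuting endomorphisms of every algebra. For a list $w=(f^1,\dots,f^k)$ of operations of arities $n_1,\dots,n_k$, put $I_w=\prod_l\{1,\dots,n_l\}$. The \textbf{Kronecker product} of $w$ is the $I_w$-ary operation
$$F_w(x)=f^1_{(i_1)}\cdots f^k_{(i_k)}x_{i_1\dots i_k}\,,$$
which is the identity when $k=0$. By commutativity, its $k$ factors may be applied in any order.
\end{Par}

\begin{Par}\label{par:zero}
If several operations of a commutative theory are constant on a non-empty algebra, then they have the same value, and this value forms a one-element subalgebra. We say that $\T$ \textbf{has a zero} if it has a unary operation $0$ with $0(x)=0(y)$. In that case $\T(0)$ may be empty or a singleton, and the choice affects only whether the empty set is an algebra. Otherwise $\T(0)$ is empty. We therefore describe theories by their operations of positive arity. Each theory with a zero in our classification stands for these two variants.
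\end{Par}

\begin{Par}\label{par:cong}
An algebra is \textbf{simple} if it has exactly two congruences. A homomorphism out of a simple algebra is injective or constant. A \textbf{translation} is a unary map obtained from an operation by fixing all its arguments but one. The congruence generated by a pair $(a,b)$ is the equivalence relation generated by the pairs $(q(a),q(b))$, where $q$ ranges over composites of translations. We say that a congruence \textbf{collapses} a subset if that subset lies in one class. A subset $Z$ of an algebra is a \textbf{sink} if $f(a_1,\dots,a_n)\in Z$ whenever $a_i\in Z$ for some $i$ such that the operation $f$ of $\T$ depends on its $i$-th variable. Identifying all the elements of a sink, and no others, gives a congruence.
\end{Par}

\section{Simple theories and ideal systems}

\begin{Def}
A commutative theory is \textbf{simple} if it is non-degenerate and every morphism from it to a non-degenerate theory is injective on operations. Equivalently, it is non-degenerate and each of its non-trivial algebras is faithful.
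\end{Def}

\begin{Exa}\label{exa:simple}\leavevmode
\begin{description}
\item[1. Classical theories.] For a field $K$, the theories $\Mat_K$ and $\Aff_K$ are simple, since every non-trivial algebra contains the faithful algebra $K$.
\item[2. Boolean theories.] A subtheory of $\Mat_\BB$ is determined by which of the operations $0$ and $x\vee y$ it contains. There are thus four: the theories of sets, pointed sets, semilattices, and join-semilattices with a least element. Each is simple, since every non-trivial algebra contains the faithful algebra $\BB$.
\end{description}
\end{Exa}

The next lemma is due to Durov \cite[Ch.~5]{Du}.

\begin{Lem}\label{thm:durov}
Let $\T$ be a commutative theory.
\begin{enumerate}
\item If $\T$ is simple and $\T(1)$ is non-trivial, then $\T(1)$ is a simple algebra.
\item If $\T$ has a zero and the algebra $\T(1)$ is simple and faithful, then $\T$ is simple.
\end{enumerate}
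\end{Lem}
\begin{proof}
1. Since unary operations commute, a quotient of $\T(1)$ that identifies $m\neq m'$ satisfies the equation $mx=m'x$. It is unfaithful and hence trivial.

2. A non-trivial algebra has an element $b\neq0$. The homomorphism $m\mapsto mb$ from $\T(1)$ is not constant, so it is injective, and the algebra is faithful.
\end{proof}

\begin{Par}[\textbf{The flat theory of an abelian group}]
Let $G$ be an abelian group, written multiplicatively, and let $G_0=G\sqcup\{0\}$, with $g0=0$. Make $G_0$ a semilattice by putting $x\wedge x=x$, and $x\wedge y=0$ for $x\ne y$. Let $\F_G$ be the theory whose $n$-ary operations are the constant $0$ and the maps
$$G_0^n\to G_0,\qquad x\mapsto\textstyle\bigwedge_{i\in E}g_ix_i\qquad(\emptyset\neq E\subseteq\{1,\dots,n\},\ g_i\in G).$$
These maps are pairwise distinct. They are closed under substitution because $gx\wedge hx=0$ for $g\neq h$. The theory $\F_G$ is commutative, as its generators $0$, $\wedge$, and $g\in G$ commute with one another and with themselves. For $G=\{\pm1\}$ it is Durov's $\mathbb{F}_\infty$.
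\end{Par}

\begin{Def}\label{def:ideal}
An \textbf{ideal system} $r$ on an abelian group $G$ assigns to each non-empty finite subset $S\subseteq G$ a subset $S_r\subseteq G$, in such a way that
\begin{enumerate}
\item $S\subseteq S_r$;
\item $S'\subseteq S_r$ implies $S'_r\subseteq S_r$;
\item $(gS)_r=gS_r$ for all $g\in G$;
\item $M=\{1\}_r$ generates the group $G$.
\end{enumerate}
By 1--3, $M$ is a submonoid of $G$. We let $\F_{G,r}\subseteq\F_G$ consist of $0$ and those operations $\bigwedge_{i\in E}g_ix_i$ for which $1\in\{g_i^{-1}\mid i\in E\}_r$.
\end{Def}

\begin{Exa}\leavevmode
\begin{description}
\item[1. The trivial system.] If $S_r=G$ for all $S$, then $\F_{G,r}=\F_G$.
\item[2. Monoids.] Every cancellative commutative monoid $M$ gives an ideal system $S_r=SM$ on its group of fractions.
\item[3. Integral domains.] If $D$ is a domain with field of fractions $K$, take $G=K^\times$, and let $S_r$ consist of the non-zero elements of the fractional ideal generated by $S$. Here $M=D\setminus\{0\}$.
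\end{description}
\end{Exa}

\begin{Prop}\label{thm:flat_simple}
$\F_{G,r}$ is a simple commutative theory, and it determines $(G,r)$ up to isomorphism.
\end{Prop}
\begin{proof}
By axiom 1, $\F_{G,r}$ contains the projections and every operation $x\wedge gy$. Suppose that $1\in\{g_i^{-1}\}_r$ and that $1\in(S_i)_r$ for each $i$, and put $S=\bigcup_ig_i^{-1}S_i$. Then $g_i^{-1}\in(g_i^{-1}S_i)_r\subseteq S_r$ for each $i$, whence $1\in S_r$. This shows that $\F_{G,r}$ is closed under substitution.

Its free algebra on one generator is $M_0=M\cup\{0\}\subseteq G_0$. This is faithful, because multiplication by a common denominator is an automorphism of $G_0$ that carries any given tuple into $M_0$. Suppose that a congruence on $M_0$ relates $m\neq0$ to $m'\neq m$. Then it relates $m\wedge m=m$ to $m\wedge m'=0$. Applying the translation $y\mapsto1\wedge m^{-1}y$, we see that it relates $1$ to $0$, and so it is total. Hence $\F_{G,r}$ is simple by \ref{thm:durov}.

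Finally, $M$ is the monoid of non-zero unary operations and $G$ is its group of fractions. The coefficients of an operation $f\neq0$ are $g_i=f(a)/a_i$, for any tuple $a$ in $M$ with $f(a)\neq0$. These determine $r$, by axiom 3.
\end{proof}

\section{Simple algebras and lines}\label{sec:lines}

Let $\T$ be a commutative theory.

\begin{Def}\label{def:line}
A $\T$-algebra $L$ is a \textbf{line} if it is of one of the following kinds.
\begin{description}
\item[Classical.] $L$ is a field $K$, and each operation has the form $\sum_ia_ix_i+c$ with $a_i,c\in K$.
\item[Tropical.] $L=\RR_{\max}$, and each operation has the form $\max_i(a_i+x_i)$ with $a_i\in\RR_{\max}$.
\item[Flat.] $L=G_0$ for an abelian group $G$, and each operation acts as a member of $\F_G$.
\end{description}
\end{Def}

\begin{Def}\label{def:nonsing}
A $\T$-algebra $A$ is \textbf{non-singular} if, for each operation $f$ that is not constant on $A$, there are unary operations $m_1,\dots,m_n$ such that $x\mapsto f(m_1x,\dots,m_nx)$ is not constant on $A$.
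\end{Def}

If no unary operation is constant on $A$, then $A$ is non-singular: take $m_i=1$. Every cyclic algebra is also non-singular. Indeed, each value of $f$ then has the form $f(m_1a,\dots,m_na)$, where $a$ is the generator. If all the displayed unary maps are constant, they have a common value (\ref{par:zero}), so $f$ is constant.

\begin{Thm}\label{thm:schur}
Every non-singular simple algebra of a commutative theory is isomorphic to a subalgebra of a line.
\end{Thm}

The proof occupies this section and the next two. The hypothesis of non-singularity cannot be omitted (\ref{exa:singular}).

\begin{Par}[\textbf{Inverting the scalars}]\label{par:setup}
Let $A$ be non-singular and simple. The non-constant maps $A\to A$ given by unary operations are injective endomorphisms, and they form a commutative monoid $M$. The set $M^{-1}A$ of fractions $a/m$ is a $\T$-algebra, with $f(a_1/m,\dots,a_n/m)=f(a_1,\dots,a_n)/m$. It is a directed union of copies of $A$. It is therefore simple and satisfies exactly the same equations as $A$, so it is also non-singular. Replacing $A$ by $M^{-1}A$, \emph{we assume until the end of \S\ref{sec:tight} that every unary operation is constant or bijective on $A$.}

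Let $\Omega$ be the set of those maps $A^n\to A$ $(n\ge1)$ that are given by operations of $\T$ and depend on all their variables. Every operation on $A$ is constant or arises from a member of $\Omega$ by adding dummy variables. Hence $A$ is simple with respect to $\Omega$ alone.

For $f\in\Omega$, choose $m_i$ as in \ref{def:nonsing}, so that $d(x)=f_{(i)}m_ix$ is bijective. Then $f_{(j)}f_{(k)}m_jm_kx=d^2x$, and $m_jm_k=m_km_j$. Consequently
\begin{equation}\label{eq:sym}
\text{every $y\in A$ equals $f_{(j)}f_{(k)}y_{jk}$ for some symmetric matrix $(y_{jk})$ over $A$.}
\end{equation}
In particular, every $f\in\Omega$ is surjective.
\end{Par}

\begin{Lem}\label{thm:sep}
Let $f\in\Omega$, and let $a\ne b$ in $A$. For each variable of $f$, some translation of $f$ in that variable takes different values at $a$ and $b$.
\end{Lem}
\begin{proof}
Consider the first variable, say. Write $a\sim b$ if $f(a,c_2,\dots,c_n)=f(b,c_2,\dots,c_n)$ for all $c_2,\dots,c_n$. Let $g\in\Omega$, and suppose that $a_j\sim b_j$ for each $j$. Given $c_2,\dots,c_n$, surjectivity allows us to write $c_l=g_{(j)}c_{lj}$. Then
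$$f(g_{(j)}a_j,c_2,\dots,c_n)=g_{(j)}f(a_j,c_{2j},\dots,c_{nj}),$$
and the right side is unchanged when the $a_j$ are replaced by the $b_j$. Thus $\sim$ is a congruence. It is not total, since $f$ depends on its first variable, so it is equality.
\end{proof}

Commutativity allows us to transpose a matrix of arguments as a whole. We now show that in $A$ one may transpose a single pair of entries. The resulting equations are known as the \emph{Szendrei identities}; Stronkowski \cite{Str} obtained them for cancellative algebras.

\begin{Lem}\label{thm:szendrei}
For $f\in\Omega$, the value $f_{(j)}f_{(k)}x_{jk}$ is unchanged when one entry $x_{pq}$ is interchanged with $x_{qp}$.
\end{Lem}
\begin{proof}
Let $n$ be the arity of $f$. For $n\le2$ the claim is just commutativity, so let $n\geq3$. We may take $(p,q)=(1,2)$. Put $F(y)=f_{(i)}f_{(j)}f_{(k)}y_{ijk}$, and let $\Pi$ be the group of those permutations of the words $ijk$ that leave $F$ invariant. Any of the three factors of $F$ may be applied last, and the other two commute on each slice separately. Hence $\Pi$ contains the involutions
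$$\alpha_c=\prod_{j<k}(cjk\;\;ckj),\qquad\beta_c=\prod_{i<k}(ick\;\;kci).$$
The words moved by both $\alpha_1$ and $\beta_2$ are the words $12k$ with $k\geq3$. It follows that $\sigma=(\alpha_1\beta_2)^2$ is a product of disjoint $3$-cycles, one on each set $\{1k2,\,12k,\,k21\}$ with $k\geq3$. The only word moved by both $\sigma$ and $\alpha_3$ is $321$. So $\sigma\alpha_3\sigma^{-1}\alpha_3$ and $\sigma^{-1}\alpha_3\sigma\alpha_3$ are, in some order, $3$-cycles on $\{312,321,123\}$ and on $\{312,321,132\}$. These generate the alternating group on four words, so that
$$(312\;\;321)(123\;\;132)\in\Pi.$$

Now let $c_i\in A$ $(i\neq3)$ be arbitrary. Take the slice $(y_{3jk})$ to be $x$. For $i\neq3$, use \eqref{eq:sym} to choose a symmetric slice $(y_{ijk})$ with value $c_i$. The above permutation then interchanges $x_{12}$ and $x_{21}$ and leaves the other slices unchanged. Hence the two elements that we wish to compare are identified by every translation of $f$ in the third variable. They are equal by \ref{thm:sep}.
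\end{proof}

\section{Linearization}\label{sec:lin}

\begin{Def}
Let $\Lambda$ be the free commutative monoid on \textbf{symbols} $s_{f,i}$, one for each $f\in\Omega$ and each variable $i$ of $f$. A \textbf{representation} of $A$ is a commutative semigroup $(N,+)$ that contains $A$ as a subset, with an action of $\Lambda$ by endomorphisms, such that
$$f(a_1,\dots,a_n)=s_{f,1}a_1+\dots+s_{f,n}a_n\qquad(f\in\Omega,\ a_i\in A).$$
\end{Def}

In view of \ref{thm:szendrei}, the following is an instance of the embedding theorem of \cite{JK1,Str}.

\begin{Prop}\label{thm:rep}
$A$ has a representation.
\end{Prop}
\begin{proof}
Let $P$ be the free commutative semigroup on $\Lambda\times A$, with generators written $\lambda[a]$. An \emph{elementary step} replaces one summand $\lambda[f(a_1,\dots,a_n)]$ by $\sum_i\lambda s_{f,i}[a_i]$. These steps generate a $\Lambda$-invariant congruence $\equiv$ on $P$. It suffices to show that $[a]\equiv[b]$ implies $a=b$.

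Given a list $w=(f^1,\dots,f^k)$ in $\Omega$, define the \emph{weight} of $\iota=(i_1,\dots,i_k)\in I_w$ to be $\wt(\iota)=\prod_ls_{f^l,i_l}$. For $x\in A^{I_w}$, put $\langle x\rangle=\sum_\iota\wt(\iota)[x_\iota]\in P$. By \ref{par:comm}, the order of the list is immaterial. We claim that
\begin{equation}\label{eq:weights}
\langle x\rangle=\langle x'\rangle\quad\text{implies}\quad F_w(x)=F_w(x').
\end{equation}
Indeed, $x$ and $x'$ differ by a weight-preserving permutation of $I_w$. Call two indices adjacent if they differ by the interchange of two coordinates $l,l'$ with $f^l=f^{l'}$. Indices of equal weight are joined by a chain of adjacent ones. So it is enough to treat the transposition of two adjacent indices. For this we apply the factors $f^l,f^{l'}$ first and invoke \ref{thm:szendrei}.

Now fix a chain of elementary steps and their inverses from $[a]$ to $[b]$. Choose $w$ so long that, for every summand $\lambda[c]$ in this chain, we can remove from $w$ one copy of $f$ for each factor $s_{f,i}$ of $\lambda$. Denote the remaining list by $w-\lambda$. An \emph{expansion} of a member $u=\sum_t\lambda_t[c_t]$ of the chain is a sum
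$$\textstyle\sum_t\lambda_t\langle y_t\rangle\qquad\text{with}\qquad F_{w-\lambda_t}(y_t)=c_t\ \text{ for all }t.$$
Expansions exist, since the members of $\Omega$ are surjective. Call an element of $P$ \emph{good} if it equals $\langle x\rangle$ for some $x\in A^{I_w}$ with $F_w(x)=a$.

If one expansion of $u$ is good, then all are. To see this, we change one $y_t$ at a time. Arrange $w$ as $(w',w-\lambda_t)$, and choose $\iota\in I_{w'}$ of weight $\lambda_t$. The indices $(\iota,\kappa)$ with $\kappa\in I_{w-\lambda_t}$ have exactly the weights of the terms of $\lambda_t\langle y_t\rangle$. By \eqref{eq:weights}, we may thus assume that the block $x_{(\iota,-)}$ is $y_t$. But $F_w(x)$ depends on this block only through $F_{w-\lambda_t}(y_t)=c_t$.

If $u'$ is obtained from $u$ by an elementary step, then each expansion of $u'$ is an expansion of $u$. Since the expansions of $[a]$ are good, so are those of $[b]$. By \eqref{eq:weights}, $b=a$.
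\end{proof}

\begin{Lem}\label{thm:classical}
If $A$ has a representation that is an abelian group, then $A$ embeds in a classical line. This is so, in particular, when all members of $\Omega$ are unary.
\end{Lem}
\begin{proof}
Such a representation is a $\ZZ[\Lambda]$-module. Fix $a\neq b$ in $A$, and divide by a submodule that is maximal among those not containing $a-b$. By simplicity, $A$ still embeds. Every non-zero submodule now contains $a-b$. So the submodule $K$ generated by $a-b$ is simple, and we identify it with a residue field of $\ZZ[\Lambda]$. Congruence modulo $K$ relates $a$ to $b$ and therefore collapses $A$. Thus $x\mapsto x-a$ embeds $A$ in $K$, and it carries $f\in\Omega$ to the map $\sum_is_{f,i}x_i+c$, where $c=f(a,\dots,a)-a$.

Every operation of $\T$ therefore acts on $A$ as the restriction of an affine map on $K$. This map is unique because $A$ is non-trivial. By uniqueness these maps respect substitution, so they make $K$ a $\T$-algebra.

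For the last assertion, take the free abelian group on $A$, with $s_{f,1}$ acting as $f$.
\end{proof}

\section{Tight representations}\label{sec:tight}

We now assume that $A$ does not embed in a classical line. By \ref{thm:classical}, some member of $\Omega$ has arity at least two.

\begin{Par}[\textbf{Tightening a representation}]\label{par:tight}
Fix $a\neq b$ in $A$, and divide a representation by an invariant congruence that is maximal among those not relating $a$ to $b$. Since $A$ is simple, the result is again a representation. It is \textbf{tight}, meaning that every invariant congruence other than equality collapses $A$. In a tight representation, every equivariant endomorphism is either injective or constant on $A$.

No symbol $s_{f,i}$ is constant on $A$, since $f$ depends on its $i$-th variable. Hence $\Lambda$ acts injectively, and we may adjoin fractions so that its group of fractions acts. Pass to the subsemigroup generated by the translates of $A$ under this group, and tighten once more, now using congruences invariant under the group. We obtain a representation $N$ with the following properties:
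\begin{enumerate}
\item the symbols act as automorphisms and generate an abelian group $\Gamma\subseteq\operatorname{Aut}(N)$;
\item $N$ is generated as a semigroup by $\Gamma A$;
\item every $\Gamma$-invariant congruence on $N$ other than equality collapses $A$.
\end{enumerate}
We fix such an $N$. Congruences and endomorphisms of $N$ will be understood to respect $\Gamma$.
\end{Par}

\begin{Prop}\label{thm:idem}
$N$ is a semilattice, i.e.\ $x+x=x$ for all $x\in N$.
\end{Prop}
\begin{proof}
Write $x\lesssim y$ if $x+z=ny$ for some $z\in N$ and $n\geq1$. This preorder is compatible with $+$ and $\Gamma$, so its symmetric part $\approx$ is a congruence. Since $x\approx2x$, it suffices to show that $\approx$ is equality. Suppose instead that it collapses $A$.

Let $N_0$ be the subsemigroup generated by $\Lambda A$. For $a\in A$ we have $s_{f,i}a\lesssim f(a,\dots,a)\approx a$. It follows that $z\lesssim a$ for all $z\in N_0$ and $a\in A$. By \ref{thm:classical}, $A$ does not embed in the group of differences of $N_0$. So there are $a\neq b$ in $A$ and $z\in N_0$ with $a+z=b+z$. Since $z\lesssim a$ and $z\lesssim b$, for large $n$ we have
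$$(n+1)a=na+b,\qquad a+nb=(n+1)b.$$
Hence $ka=na+(k-n)b=kb$ for all $k\geq2n$. Taking for $k$ a power of $2$ or of $3$, we see that neither of the endomorphisms $x\mapsto2x$ and $x\mapsto3x$ is injective. Both are therefore constant on $A$, so that
\begin{equation}\label{eq:nil}
x+2c=3x=3c\qquad(x,c\in A).
\end{equation}

Let $f\in\Omega$ have arity at least two, and put $s=s_{f,1}$ and $t=s_{f,2}$. By \eqref{eq:sym}, each $y\in A$ has the form $st(2c)+z$ with $c\in A$. By \eqref{eq:nil}, the element
$$st^2x+ty=st^2(x+2c)+tz$$
is therefore independent of $x\in A$. On the other hand, \ref{thm:sep} provides translations $\tau_1,\tau_2$ of $f$ in the second variable and $\tau_3$ in the first such that $\tau_3\tau_2\tau_1$ separates $a$ from $b$. If $y$ is the second argument of $\tau_3$, then $\tau_3\tau_2\tau_1(x)$ is the sum of $st^2x+ty$ and terms not involving $x$. This is a contradiction.
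\end{proof}

We order $N$ so that $+$ is the join.

\begin{Lem}\label{thm:bound}
If $c\in N$ is not a greatest element, then for every $x\in N$ there is some $\gamma\in\Gamma$ with $\gamma c\le x$.
\end{Lem}
\begin{proof}
The set $U$ of all such $x$ is an invariant up-set with at least two elements. Identifying its elements gives a congruence, which must collapse $A$. So $A\subseteq U$. Every element of $N$ lies above an element of $\Gamma A$, whence $U=N$.
\end{proof}

\begin{Prop}\label{thm:flat}
If $N$ has a greatest element $\infty$, then any two distinct elements of $N$ have join $\infty$, and $\Gamma$ acts freely and transitively on $N\setminus\{\infty\}$.
\end{Prop}
\begin{proof}
We first show that if $x+y\ne\infty$ and $u=y+z\neq\infty$, then $x+y+z\neq\infty$. By \ref{thm:bound}, there are $\gamma,\delta\in\Gamma$ with $x+y\le\gamma y$ and $\delta u\le y$. Then $\delta(u+\gamma u)\le y+\gamma y=\gamma y\neq\infty$. So $u+\gamma u\neq\infty$, and this element lies above $x+y+z$.

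Consequently the relation $x+y\neq\infty$ partitions $N\setminus\{\infty\}$ into classes closed under $+$. Together with $\{\infty\}$, these are the classes of a congruence. Suppose that this congruence collapses $A$, necessarily into a class $C\neq\{\infty\}$. For $a\in A$ we have $s_{f,i}a\le f(a,\dots,a)\in C$, so $s_{f,i}a\in C$. Thus each symbol fixes the class $C$, and $\Gamma A\subseteq C$. Then $N=C$, which is absurd.

The congruence is therefore equality, which is the first assertion. So $N\setminus\{\infty\}$ is an antichain, and $\Gamma$ acts transitively on it by \ref{thm:bound}. A faithful transitive action of an abelian group is free.
\end{proof}

\begin{Prop}\label{thm:trop}
If $N$ has no greatest element, then there are a group homomorphism $\chi:\Gamma\to\RR$ and a map $\varphi:N\to\RR$ such that
$$\varphi(x+y)=\max(\varphi(x),\varphi(y)),\qquad\varphi(\gamma x)=\chi(\gamma)+\varphi(x),$$
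and $\chi(s)>0$ for some symbol $s$.
\end{Prop}
\begin{proof}
Lemma \ref{thm:bound} now applies to every $c\in N$.

\emph{(i) No $u\in N$ satisfies $su\le u$ for all symbols $s$.} Suppose that $u$ does, and choose $a,b\in A$ with $b\not\le a$. Replacing $u$ by a translate, we may assume that $a+b\le u$. Choose $\gamma$ with $\gamma u\le a$, and write $\gamma=\lambda_0\lambda_1^{-1}$ with $\lambda_0,\lambda_1\in\Lambda$. Then $\lambda_0u=\gamma\lambda_1u\le a$. So $\lambda a,\lambda b\le a$ for every multiple $\lambda$ of $\lambda_0$ in $\Lambda$.

By \ref{thm:sep}, there is a composite of translations of the form $p(x)=\lambda_0x+z$ with $p(a)\neq p(b)$; here and below the constant term may be absent. The pair $(p(a),p(b))$ generates the total congruence on $A$. By \ref{par:cong}, $a$ is thus joined to $b$ by a chain of pairs $\{\lambda a+z',\lambda b+z'\}$ in which each $\lambda$ is a multiple of $\lambda_0$. One member of such a pair lies below $a$ if and only if the other does. Hence $b\le a$, a contradiction.

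\emph{(ii) Each endomorphism $1+\gamma:x\mapsto x+\gamma x$ is injective.} Otherwise it is constant on $A$, say with value $u$. Applying it to $f(a,\dots,a)=\sum_is_{f,i}a$ gives $u=\sum_is_{f,i}u$ for every $f\in\Omega$, contrary to (i).

\emph{(iii) The pointwise order on $\Gamma$ is total.} For $\gamma\in\Gamma$ put $\rho=1+\gamma$, so that $\rho^n=1+\gamma+\dots+\gamma^n$. Write $x\sim_\gamma y$ if $x\le\rho^ny$ and $y\le\rho^nx$ for some $n$. This is a congruence, and $x\sim_\gamma\rho x$. So it collapses $A$ unless $\gamma\le1$.

Suppose that neither $\gamma\le1$ nor $\gamma^{-1}\le1$, and let $a,b\in A$. For large $n$ we have $a\le\rho^nb$ and $a\le(1+\gamma^{-1})^nb=\gamma^{-n}\rho^nb$. Hence $(1+\gamma^n)a\le\rho^nb$. Since $\rho^n(1+\gamma^n)=\rho^{2n}$, it follows that $\rho^{2n}a\le\rho^{2n}b$. An injective homomorphism of semilattices reflects the order, so $a\le b$ by (ii). As $a$ and $b$ were arbitrary, this is absurd.

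\emph{(iv) $\Gamma$ is archimedean.} Let $\gamma>1$. Then $1+\gamma=\gamma$, and $\sim_\gamma$ collapses $A$. It suffices to show that each symbol $s=s_{f,i}$ lies between $\gamma^{-n}$ and $\gamma^n$ for some $n$.

If $s<\gamma^{-n}$ for all $n$, then $sx\le y$ for all $x,y\in A$. Any translation $\tau(x)=sx+z$ of $f$ in the $i$-th variable then satisfies $\tau(x)\le\tau(x')$ for all $x,x'\in A$. So it is constant, contrary to \ref{thm:sep}.

If $s>\gamma^n$ for all $n$, take $a\in A$. For some $n$ we have $\gamma^{n+1}a\le sa\le f(a,\dots,a)\le\gamma^na$, so $\gamma a=a$. The $\sim_\gamma$-class of $a$ is then $\{a\}$, which is again a contradiction.

\emph{(v) Construction of $\chi$ and $\varphi$.} By H\"older's theorem, an archimedean totally ordered group embeds as an ordered group in $\RR$. Let $\chi$ be such an embedding of $\Gamma$. By (i) and (iii), $\chi(s)>0$ for some symbol $s$.

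Fix $a\in A$, and put $E(x)=\{\gamma\mid x\le\gamma a\}$. This is an up-set of $\Gamma$, non-empty by \ref{thm:bound}. If it were all of $\Gamma$, then \ref{thm:bound} would make $x$ the least element of $N$. This element would be fixed by $\Gamma$, contrary to (i). So $\varphi(x)=\inf\chi(E(x))$ is a real number. The required equations follow from $E(x+y)=E(x)\cap E(y)$ and $E(\gamma x)=\gamma E(x)$, since the up-sets of a chain are nested.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schur}]
Suppose first that $N$ has no greatest element. By \ref{thm:trop}, there is an $f\in\Omega$ whose diagonal $f(x,\dots,x)$ increases $\varphi$ by a fixed positive number. So $\varphi$ is not constant on $A$, and its restriction to $A$ is injective by simplicity. Moreover $\varphi(A)$ is unbounded above, and $A$ has no one-element subalgebra and hence no constant operation. Thus every operation acts on $\varphi(A)$ as a form $\max_i(a_i+x_i)$. This form is unique, as one sees by letting one variable grow while the others are fixed. These forms therefore respect substitution and make $\RR_{\max}$ a tropical line containing $A$.

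Now suppose that $N$ has a greatest element. By \ref{thm:flat}, we may identify $(N,+,\infty)$ with $(\Gamma_0,\wedge,0)$.

If $\Gamma=1$, then $A=N$ has two elements, and its non-constant operations are sums of variables. So $A$ is a flat line, unless it has a constant operation with value different from $\infty$. In that case $\T$ acts through $\Mat_\BB$, and $A$ is the subalgebra $\{-\infty,0\}$ of a tropical line.

Let $\Gamma\neq1$. The value $e$ of a constant operation satisfies $e=\sum_is_{f,i}e$ for all $f\in\Omega$. Since $\Gamma$ acts freely on $N\setminus\{\infty\}$, this forces $e=\infty$. Given $f\in\Omega$, take $m_i$ and $d$ as in \ref{par:setup}. No $m_i$ is constant, since $\infty$ is absorbing. So $m_i$ and $d$ act as elements of $\Gamma$ that permute $A$. Evaluating $d=\sum_is_{f,i}m_i$ at an element of $A\setminus\{\infty\}$ gives $s_{f,i}=dm_i^{-1}$. Hence $A$ is invariant under $\Gamma$ and contains $N\setminus\{\infty\}$. It also contains $\infty$, which is a value of any member of $\Omega$ of arity at least two. Thus $A=N$ is a flat line.
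\end{proof}

\section{Classification theorem for simple commutative theories}

The \textbf{support} of an operation is the set of variables on which it depends. Suppose that in a simple theory $\T$ the support of $f(g_1,\dots,g_n)$ is always the union of the supports of those $g_i$ with $i$ in the support of $f$. Then supports define a morphism $\T\to\Mat_\BB$, which is injective. So $\T$ is one of the four Boolean theories of \ref{exa:simple}. We use this observation in both of the following propositions.

\begin{Prop}\label{thm:sub_linear}
A simple subtheory $\T$ of $\Mat_K$, for a field $K$, is either Boolean or equal to $\Aff_R$ or $\Mat_R$ for a subfield $R$ of $K$.
\end{Prop}
\begin{proof}
The non-zero coefficients of the operations of $\T$ form a multiplicative monoid $C$. Let $R$ be the subring that it generates, and assume that $\T$ is not Boolean. By the above observation, some operation $f$ has two non-zero coefficients $a_1,a_2$, and there is a relation $c_1+\dots+c_k=0$ with $k\geq1$ and $c_j\in C$.

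\emph{Every non-empty sink $Z$ of a $\T$-algebra $B$ is all of $B$.} The Kronecker product of $k+1$ copies of $f$ has $k+1$ variables with the same coefficient $q=a_1a_2^k$. In $k$ of them substitute operations, in fresh variables, that have $c_1,\dots,c_k$ respectively among their coefficients. We obtain an operation $h(y_1,\dots,y_k,\vec v)$ in which $y_j$ has coefficient $qc_j$ and some variable in $\vec v$ has a non-zero coefficient. Then $h(y,\dots,y,\vec v)$ is independent of $y$, but is not constant in $\T$. On the quotient $B/Z$ it is constant, as we see by taking $y\in Z$. So $B/Z$ is unfaithful, hence trivial.

Apply this to the free algebra $\T(3)$ on $x,y,z$ and the set
$$Z=\{u\in\T(3)\mid u+c(y-z)\in\T(3)\text{ for some }c\in C\}.$$
This is a sink, because $C$ is closed under multiplication, and it contains $z$. Hence $x\in Z$. In other words,
$$\mathfrak a=\{\varepsilon\in R\mid x+\varepsilon(y-z)\in\T(3)\}$$
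has a non-zero element. Substitution for $x$ shows that $\mathfrak a$ is closed under addition, and the interchange of $y$ and $z$ shows that it is closed under negation. Substituting $g(y,x,\dots,x)$ and $g(z,x,\dots,x)$ for $y$ and $z$, where $g$ is an operation of $\T$, shows that $C\mathfrak a\subseteq\mathfrak a$. So $\mathfrak a$ is a non-zero ideal of $R$.

If $\mathfrak b$ is any non-zero ideal of $R$, then $\mathfrak a\cap\mathfrak b\neq0$, so the morphism $\T\to\Mat_{R/\mathfrak b}$ is not injective. Therefore $\mathfrak b=R$. Thus $R$ is a field and $\mathfrak a=R$, whence $\Aff_R\subseteq\T\subseteq\Mat_R$.

If $\T\neq\Aff_R$, then $\T$ contains a unary operation $\sigma x$ with $\sigma\neq1$. It then contains $x+\varepsilon(\sigma x-x)$ for all $\varepsilon\in R$, and in particular it contains $0$. So $\T=\Mat_R$.
\end{proof}

\begin{Prop}\label{thm:sub_flat}
A simple subtheory $\T$ of $\F_H$, for an abelian group $H$, is either Boolean or equal to $\F_{G,r}$ for an ideal system $r$ on a subgroup $G$ of $H$.
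\end{Prop}
\begin{proof}
Assume that $\T$ is not Boolean. By the observation above, $\T$ has a zero, and some operation depends on at least two variables. Write $\T(1)=M\cup\{0\}\subseteq H_0$, and let $G$ be the group generated by $M$. The algebra $\T(1)$ is faithful, and it is simple by \ref{thm:durov}. Each non-zero operation $f=\bigwedge g_ix_i$ is thus non-zero at some tuple $a$ in $M$, and so $g_i=f(a)/a_i\in G$.

We claim that $x\wedge gy$ belongs to $\T$ for every $g\in G$. Write $g=m'/m$ with $m,m'\in M$. Let $Z\subseteq\T(1)$ consist of $0$ and all values $f(a_1,\dots,a_n)$ for which $n\ge2$, the operation $f\in\T(n)$ depends on all its variables, the $a_i$ lie in $M$, and $a_1\in mM$. Substituting such an $f$ into another operation, with disjoint variables, shows that $Z$ is a sink. It has a non-zero element, because $f(ma_1,\dots,ma_n)=mf(a_1,\dots,a_n)$. So $Z=\T(1)$. We may therefore write $1=f(a_1,\dots,a_n)$ as above, with $a_1=ma'$ and $a'\in M$. The coefficients of $f$ are then the $a_i^{-1}$, and
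$$f(a'm'y,\,a_2x,\dots,a_nx)=gy\wedge x.$$
This proves the claim.

By the claim, we may adjoin to a non-zero operation of $\T$ a new variable with any coefficient in $G$, without leaving $\T$. We may also identify variables that have equal coefficients. So whether $\bigwedge g_ix_i$ lies in $\T$ depends only on the set $\{g_i\}$, and it does whenever this set contains $1$. Define
$$S_r=\Big\{h\in G\ \Big|\ \textstyle\bigwedge_{a\in S}ha^{-1}x_a\text{ belongs to }\T\Big\}.$$
Axioms 1 and 3 of \ref{def:ideal} hold, and $\{1\}_r=M$, which gives axiom 4. For axiom 2, let $S'\subseteq S_r$ and $h\in S'_r$. In $\bigwedge_{b\in S'}hb^{-1}y_b$, substitute $\bigwedge_{a\in S}ba^{-1}x_a$ for each $y_b$. The result is $\bigwedge_{a\in S}ha^{-1}x_a$, so $h\in S_r$. Thus $r$ is an ideal system, and $\T=\F_{G,r}$ by construction.
\end{proof}

\begin{Thm}\label{thm:main}
A commutative theory is simple if and only if it is isomorphic to one of the following (with the convention of \ref{par:zero}):
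\begin{enumerate}
\item the theory of sets, of pointed sets, of semilattices, or of join-semilattices with a least element;
\item the theory $\Mat_K$ of vector spaces, or the theory $\Aff_K$ of affine spaces, over a field $K$;
\item the flat theory $\F_{G,r}$ of an ideal system $r$ on an abelian group $G$.
\end{enumerate}
\end{Thm}
\begin{proof}
These theories are simple by \ref{exa:simple} and \ref{thm:flat_simple}. Conversely, let $\T$ be simple. We first find a non-singular simple algebra. If $\T(1)$ is non-trivial, it is a cyclic simple algebra by \ref{thm:durov}. Otherwise the identity is the only unary operation. Then any congruence on $\T(2)$ that relates the two generators is total. So a congruence that is maximal among those not relating them has a simple quotient, on which no unary operation is constant.

By \ref{thm:schur}, $\T$ has an algebra that is a line. A classical line gives a morphism $\T\to\Mat_K$ on discarding constant terms. A tropical line gives a morphism $\T\to\Mat_{\RR_{\max}}\to\Mat_\BB$. A flat line gives a morphism $\T\to\F_H$. In each case the morphism is injective, and the result follows from \ref{thm:sub_linear}, \ref{exa:simple}, and \ref{thm:sub_flat}, respectively.
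\end{proof}

\section{Characteristic, finite algebras, and finite arities in a closed category}

\begin{Thm}[\textbf{Nullstellensatz}]\label{thm:null}
A commutative theory $\T$ is non-degenerate if and only if it admits a morphism to $\Mat_K$ for a field $K$, to $\Mat_\BB$, or to $\F_G$ for an abelian group $G$.
\end{Thm}
\begin{proof}
A derivation of $x=y$ uses only finitely many equations. By Zorn's lemma, a non-degenerate commutative theory therefore has a simple quotient, to which \ref{thm:main} applies. The converse is clear.
\end{proof}

\begin{Def}
The \textbf{characteristic} of a commutative theory $\T$ is the following subset $\chr\T$ of $\{0,1,\infty\}\cup\{\text{primes}\}$. It contains the characteristic of each field $K$ for which there is a morphism $\T\to\Mat_K$. It contains $1$ if there is a morphism $\T\to\Mat_\BB$, and $\infty$ if there is a morphism from $\T$ to some $\F_G$.
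\end{Def}

By \ref{thm:null}, $\chr\T$ is empty exactly when $\T$ is degenerate. Recall that an algebra for the tensor product $\sS\otimes\T$ of two theories is a set with mutually commuting actions of $\sS$ and $\T$.

\begin{Cor}\label{thm:char}
For commutative theories $\sS$ and $\T$ we have $\chr(\sS\otimes\T)=\chr\sS\cap\chr\T$. Hence $\sS$ and $\T$ have commuting actions on some set with more than one element if and only if they share a characteristic.
\end{Cor}
\begin{proof}
The theory $\sS\otimes\T$ is commutative, and it is the coproduct of $\sS$ and $\T$ among commutative theories. Two fields of equal characteristic embed in a common field, and $\F_G$ and $\F_H$ both embed in $\F_{G\times H}$. This gives the equation, and \ref{thm:null} gives the rest.
\end{proof}

\begin{Cor}\label{thm:finite}
Let $\T$ be presented, as a commutative theory, by finitely many operations and equations. If $\T$ is non-degenerate, then it has a non-trivial finite algebra. Consequently it is decidable, from the presentation, whether $\T$ is degenerate.
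\end{Cor}
\begin{proof}
We apply \ref{thm:null}. A morphism to $\Mat_\BB$ gives a two-element algebra. A morphism to $\Mat_K$ factors through $\Mat_R$ for a finitely generated subring $R$ of $K$, and the residue fields of $R$ at its maximal ideals are finite.

For a morphism to $\F_G$, we may assume that $G$ is finitely generated. Expand each side of each defining equation formally as a meet of terms $gx$ and $0$. This meet is the operation $0$ if a term $0$ occurs or if some variable occurs with two different coefficients. Otherwise it is the non-zero operation with the displayed coefficients. Only finitely many elements of $G$ appear, so there is a homomorphism $\pi$ from $G$ onto a finite group $H$ that is injective on them. Apply $\pi$ to the coefficients of the generating operations. The resulting operations of $\F_H$ commute and still satisfy the defining equations. So $H_0$ is a $\T$-algebra.

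To decide degeneracy, search simultaneously for a derivation of $x=y$ and for a non-trivial finite algebra.
\end{proof}

\begin{Par}\label{par:enriched}
Let $\V$ be any symmetric monoidal closed category with finite copowers $n\cdot I$ of its unit object. Let $\TT=(T,\eta,\mu)$ be a commutative $\V$-monad on $\V$ \cite{Kock}, with no restriction on its arities. The sets $\V(I,T(n\cdot I))$ form a theory $\T_\TT$ under Kleisli composition. The Kleisli category is symmetric monoidal, and its tensor product distributes over these copowers. The interchange law for $\otimes$ therefore shows that $\T_\TT$ is commutative.

Call $\TT$ \textbf{non-degenerate} if there are distinct parallel morphisms $X\rightrightarrows A$ of $\V$ into the carrier of some $\TT$-algebra. In that case $\V(I,[X,A])$ is a non-trivial $\T_\TT$-algebra, so $\chr\T_\TT$ is non-empty. The identity monad is non-degenerate unless $\V$ is a preorder. Thus every such $\V$ that is not a preorder has a characteristic.
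\end{Par}

\begin{Cor}[\textbf{Invariance of rank}]\label{thm:rank}
Let $\TT$ be a non-degenerate commutative $\V$-monad as in \ref{par:enriched}. If the free $\TT$-algebra on $n\cdot I$ is a retract of the free $\TT$-algebra on $m\cdot I$, then $n\le m$. In particular, the objects $n\cdot I$ are pairwise non-isomorphic unless $\V$ is a preorder.
\end{Cor}
\begin{proof}
A retraction is given by $m+n$ operations of $\T_\TT$ subject to $n$ equations. The commutative theory that these present maps to $\T_\TT$ and so is non-degenerate. By \ref{thm:finite}, it has a non-trivial finite algebra $A$. The set $A^n$ is then a retract of $A^m$, so $n\le m$.
\end{proof}

\section{Appendix: Singular algebras and infinite arities}\label{sec:app}

We give two examples that mark the limits of \ref{thm:schur} and of the passage to simple quotients.

\begin{Exa}[\textbf{A singular simple algebra}]\label{exa:singular}
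Let $X$ be a set with at least three elements, and let $A=X\sqcup\{0\}$. For $c\in X$, put $f_c(x,y)=c$ if $x$ and $y$ are distinct elements of $X$, and $f_c(x,y)=0$ otherwise. The Kronecker product of any two of these operations is constantly $0$, so they generate a commutative theory. Any two distinct elements of $A$ are sent to $c$ and $0$, in some order, by a translation of $f_c$. Hence $A$ is simple.

Yet $A$ embeds in no line. The operation $f_c$ depends on both variables, while $f_c(x,y)=f_c(x,z)=c$ for distinct $x,y,z\in X$. This is impossible in a classical line. In a flat line it would force $c$ to be absorbing, whereas $f_c(c,0)=0$. In a tropical line the diagonal of a non-constant operation is injective, whereas $f_c(x,x)=0$ for all $x$.
\end{Exa}

\begin{Exa}[\textbf{Countable arities}]
Take the countable sets as the system of arities, in the sense of \cite{Lu1}. Let $\mathfrak B$ be the Lebesgue measure algebra of $[0,1]$. The forms $\bigvee_ib_ix_i$ with countably many coefficients $b_i\in\mathfrak B$ constitute a non-degenerate commutative theory.

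Suppose that this theory had a simple quotient. By the argument of \ref{thm:durov}, the free algebra of the quotient on one generator would be a simple quotient of $\mathfrak B$. Each $b\in\mathfrak B$ acts on it as an idempotent endomorphism, hence as the identity or as zero. We would obtain a map $\mathfrak B\to\{0,1\}$ that preserves countable joins and finite meets. Repeated bisection would then give a decreasing sequence of dyadic intervals, all sent to $1$. Their complements would all be sent to $0$, although their join is $1$. So no simple quotient exists.
\end{Exa}

\end{document}
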